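\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The resonant $T$-curvature problem]{The resonant $T$-curvature problem on four-manifolds with boundary and existence of extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a compact four-manifold with boundary whose Paneitz--Chang--Qing form has only the constants in its kernel. Ndiaye proved that $g$ is conformal to a metric with zero $Q$-curvature, minimal boundary and constant $T$-curvature, provided that the total curvature is not $4\pi^2m$ for a positive integer $m$. We prove existence and compactness at each of these resonant values when the boundary has fewer than $m$ umbilic points. In particular, a boundary without umbilic points requires no condition on the total curvature. The proof combines boundary blow-up analysis with the computation of a logarithmic term in the Green function. It also gives extremals for the critical trace Adams--Onofri functional.

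Moreover, we show that the problem is not always solvable. There are metrics on the closed ball, $C^1$-close to the hemisphere, whose conformal classes contain no solution.
\end{abstract}

\maketitle

{\small {\bf Keywords:} $T$-curvature; Resonance; Blow-up analysis; Umbilic point; Extremal function.

{\bf 2020 MSC.} 53C18, 35J40, 35B44.}

\section{Introduction}

Let $(M,g)$ be a smooth compact connected Riemannian four-manifold with nonempty boundary $N$. We denote by $\nu$ the outer unit normal, by $A=\nabla\nu$ the second fundamental form, and by $H$ its trace. A point of $N$ is \emph{umbilic} if the trace-free part of $A$ vanishes there. This property is conformally invariant. Every conformal class contains a metric with $H=0$, and we always start from such a metric. The metric $e^{2u}g$ then has minimal boundary exactly when $u$ belongs to
$$\mathcal H=\{u\in W^{2,2}(M):\partial_\nu u=0\text{ on }N\}.$$

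When $H=0$, Branson's $Q$-curvature and the $T$-curvature of Chang and Qing \cite{CQ} are
$$Q=-\tfrac1{12}\big(\Delta R-R^2+3|\Ric|^2\big),\qquad T=\tfrac1{12}\partial_\nu R-R_{i\nu j\nu}A^{ij}-\tfrac13\tr A^3 .$$
Here $\Delta=\dv\nabla$, and $R_{i\nu j\nu}$ is positive on the round hemisphere. For $u,\psi\in\mathcal H$, set
\begin{align*}
E_g(u,\psi)&=\int_M\Big(\Delta u\,\Delta\psi+\big(\tfrac23Rg-2\Ric\big)(\nabla u,\nabla\psi)\Big)dv-2\int_NA(\nabla u,\nabla\psi)\,d\sigma,\\
L_g(\psi)&=\int_MQ\psi\,dv+\int_NT\psi\,d\sigma .
\end{align*}
If $\tilde g=e^{2u}g$ with $u\in\mathcal H$ smooth, then $E_{\tilde g}=E_g$ and $2L_{\tilde g}=2L_g+E_g(u,\cdot)$. Hence the total curvature $\kappa_g=L_g(1)$ is a conformal invariant. It equals $4\pi^2$ on the hemisphere.

The Riemann mapping theorem has a natural fourth order counterpart: \emph{does every conformal class contain a metric with $Q=0$, $H=0$ and constant $T$?} This asks for a solution $u\in\mathcal H$ of
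\begin{equation}\label{main}
E_g(u,\psi)+2L_g(\psi)=2\int_NKe^{3u}\psi\,d\sigma\qquad\text{for all }\psi\in\mathcal H,
\end{equation}
with $K$ constant. The basic result is due to Ndiaye.

\begin{theoremA}[\cite{N1}]
If $\ker E_g=\mathbb R$ and $\kappa_g\ne4\pi^2m$ for $m=1,2,\dots$, then $g$ is conformal to a metric with $Q=0$, $H=0$ and constant $T$.
\end{theoremA}

This is the boundary analogue of the theorems of Chang and Yang \cite{CY} and of Djadli and Malchiodi \cite{DM}. At the excluded values, called \emph{resonant}, approximate solutions may concentrate. The existence results known to us at these values need information on the regular part of a Green function, in the form of sign, nondegeneracy or index conditions. See \cite{N2} for \eqref{main}, and \cite{LLL,AN} for closed manifolds. Such conditions are global and can rarely be checked.

The first resonant value corresponds to the constant $12\pi^2$ in the sharp trace Adams inequality of Chen, Lu and Zhu \cite{CLZ} on domains of $\mathbb R^4$. They obtained extremals for that inequality by a blow-up analysis at the boundary. The purpose of this paper is to apply their approach to the resonant $T$-curvature problem. We find that a local and generic condition suffices at every resonant value.

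\begin{theorem}\label{thm1}
Assume that $\ker E_g=\mathbb R$ and $\kappa_g=4\pi^2m$ for a positive integer $m$. If $N$ has fewer than $m$ umbilic points, then the set of conformal metrics with $Q=0$, $H=0$ and $T=2$ is nonempty and compact in $C^\infty(M)$.

Consequently, if $\ker E_g=\mathbb R$ and $N$ has no umbilic point, then a conformal metric with $Q=0$, $H=0$ and constant $T$ exists whatever the value of $\kappa_g$.
\end{theorem}

For convex Euclidean domains the kernel condition is automatic.

\begin{corollary}\label{cor}
Every smooth bounded convex domain in $\mathbb R^4$ without umbilic boundary points carries a conformal metric with $Q=0$, $H=0$ and constant $T$.
\end{corollary}

At the first resonant value we also obtain extremals for the conformally invariant trace Adams--Onofri inequality, with an arbitrary weight.

\begin{theorem}\label{thm2}
Assume that $E_g\geq0$, $\ker E_g=\mathbb R$, $\kappa_g=4\pi^2$, and that $N$ has no umbilic point. For every positive $K\in C^\infty(N)$, the functional
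$$J(u)=E_g(u,u)+4L_g(u)-\frac{16\pi^2}{3}\log\int_NKe^{3u}d\sigma$$
attains its infimum on $\mathcal H$. In particular, $K$ is the $T$-curvature of a conformal metric with $Q=0$ and $H=0$.
\end{theorem}

The assumption on umbilic points cannot be dropped, and the answer to the question above is negative in general.

\begin{theorem}\label{thm3}
There are smooth metrics $g$ on $\mathbb S^4_+$, arbitrarily close in $C^1$ to the round metric, such that $R>0$, $H=0$, $E_g\ge0$, $\ker E_g=\mathbb R$ and $\kappa_g=4\pi^2$, but no metric conformal to $g$ has $Q=0$, $H=0$ and constant $T$.
\end{theorem}

\begin{remark}
Trace-free symmetric tensors form a bundle of rank five over the three-manifold $N$, so a generic boundary has no umbilic point. If $A\not\equiv0$, umbilic points can even be removed by a small perturbation that keeps $\kappa_g$ fixed. Indeed, let $t$ be the distance to $N$ and $\chi$ a cutoff function. By \eqref{L} below, the variation $t^2\chi(t/\varepsilon)A$ of $g$, which does not affect $A$, changes $\kappa_g$ at the rate $\int_N|A|^2+O(\varepsilon)$.

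The examples of Theorem \ref{thm3} are umbilic on an open set. We do not decide whether the number of umbilic points allowed in Theorem \ref{thm1} is optimal.
\end{remark}

Our strategy follows \cite{CLZ}. We approach the critical value from below and suppose that the approximate solutions blow up at the boundary. A Green representation controls the growth of the rescaled solutions, so the classification for $(-\Delta)^{3/2}V=2e^{3V}$ identifies their limit. We then compare the solutions with a logarithm on the neck and show that concentration is impossible. Let us explain what has to be changed.

First, the capacity estimate and the test functions of \cite{CLZ} apply to extremals, whereas the solutions in Theorem A are in general saddle points. We expand the mass of each bubble instead, as Chen and Lin \cite{CL} did for the mean field equation on surfaces. The preliminary steps adapt arguments from \cite{BM,Li,BCLT}.

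Second, the term that excludes concentration is local. The Green function contains a term of order $d^2\log d$, where $d$ is the distance to the pole, and its trace is a negative multiple of $|A|^2$. This term dominates the regular part. Non-umbilic points play a similar role in Escobar's second order problem; see \cite{Es,Ma,Al,KMW}.

Third, the Green function also contains a larger term, of order $d$ and linear in $A$. Its average against a round bubble vanishes, but to use this we need the optimal rate of convergence to the bubble.

Finally, for Theorem \ref{thm3} we use the term $R_{i\nu j\nu}A^{ij}$ in $T$. A deformation in a thin boundary layer changes $L_g$ by a prescribed function and hardly changes $E_g$. This creates an obstruction of Kazdan--Warner type \cite{KW} for a constant curvature.

Section 2 contains the expansion of the Green function, and Section 3 the blow-up analysis. The existence results are proved in Section 4, and Theorem \ref{thm3} in Section 5.

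\section{The Green function on the boundary}

We first note that, after an integration by parts,
\begin{equation}\label{L}
\begin{split}
L_g(\psi)={}&\frac1{12}\int_M\big(-R\Delta\psi+(R^2-3|\Ric|^2)\psi\big)dv\\
&-\int_N\big(R_{i\nu j\nu}A^{ij}+\tfrac13\tr A^3\big)\psi\,d\sigma .
\end{split}
\end{equation}

Assume that $\ker E_g=\mathbb R$. For $f\in C^\infty(N)$ with mean value $\bar f$, let $U\in\mathcal H$ be the solution of
\begin{equation}\label{lin}
E_g(U,\psi)=8\pi^2\int_N(f-\bar f)\psi\,d\sigma\quad\text{for all }\psi\in\mathcal H,\qquad\int_NU\,d\sigma=0.
\end{equation}
This is the weak form of an elliptic boundary problem for the Paneitz operator. Its boundary operators are $\partial_\nu U$ and $-\partial_\nu\Delta U+2A^{ij}\nabla_i\nabla_jU$.

By the standard reduction to the boundary \cite[Section 20.1]{Ho}, the map $\mathcal G:f\mapsto U|_N$ is a classical pseudodifferential operator of order $-3$. Its symbol is found recursively by solving ordinary differential equations in the normal variable. Thus, in Fermi coordinates centered at a point, the term of degree $-3-j$ at that point is a universal polynomial of weight $j$ in the derivatives of $g$. Let $G(x,y)$ be the kernel of $\mathcal G$ with respect to $d\sigma$. It is symmetric and smooth off the diagonal.

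\begin{lemma}\label{green}
Let $\exp$ be the exponential map of $N$. For $x=\exp_y\zeta$ close to $y$,
\begin{equation}\label{expG}
G(x,y)=-2\log|\zeta|+c_1\frac{A_y(\zeta,\zeta)}{|\zeta|}+\Theta_y(\zeta,\zeta)\log|\zeta|+G^{\rm reg}(x,y).
\end{equation}
Here $c_1$ is a universal constant, $G^{\rm reg}(\cdot,y)$ is bounded in $C^{1,1}$ uniformly in $y$, and $\Theta$ is a smooth symmetric tensor with
$$\tr\Theta=-\tfrac16|A|^2 .$$
\end{lemma}

\begin{proof}
\textbf{Step 1}. Reduction to a model.

The symbol term of degree $-3-j$ contributes to the kernel a function homogeneous of degree $j$ in $\zeta$ and smooth for $\zeta\neq0$, plus $\log|\zeta|$ times a homogeneous polynomial of degree $j$; see \cite[Chapter 7, Section 2]{Ta}. The terms with $j\ge3$ contribute a $C^2$ function. We put this function and the homogeneous function of degree two into $G^{\rm reg}$, and define $\Theta$ as the coefficient of the logarithm in degree two.

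The singular term with $j=0$ is universal, and the one with $j=1$ is linear in $A_y$. Since $H=0$, Weyl's theorem on invariants gives universal constants such that
$$\tr\Theta=\alpha_1|A|^2+\alpha_2R+\alpha_3\Ric(\nu,\nu).$$

Replace $g$ by $e^{2u}g$ with $u\in\mathcal H$ smooth. The form $E_g$ does not change, so $G$ changes only by a smooth function. For any smooth curve $\gamma$ with $\gamma(0)=y$ and $\gamma'(0)\ne0$, the number $\Theta_y(\gamma'(0),\gamma'(0))$ is the coefficient of $\tau^2\log\tau$ in $G(\gamma(\tau),y)$. Hence $\Theta$ does not change either.

Now take $u=\beta_1|x|^2+\beta_2t^2$ in Fermi coordinates $(x,t)$ near $y$. At $y$, the metric and $A$ are unchanged, while $R$ changes by $-36\beta_1-12\beta_2$ and $\Ric(\nu,\nu)$ by $-6\beta_1-6\beta_2$. Therefore $\alpha_2=\alpha_3=0$. It remains to compute one example for each trace-free matrix $A$.

\textbf{Step 2}. The model.

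On $\mathbb R^3\times[0,\infty)$ take $g=dt^2+\langle e^{-2tA}dx,dx\rangle$. The volume form is Euclidean, the boundary is flat with second fundamental form $A$, and $\Ric=-|A|^2dt^2$. Put $q(t)=\langle e^{2tA}\xi,\xi\rangle$. The symbol of $\mathcal G$ is $8\pi^2/p(\xi)$, where $p(\xi)$ is the critical value of
\begin{equation}\label{ode}
\int_0^\infty(\phi''-q\phi)^2dt+|A|^2\int_0^\infty\Big(\frac43\phi'^2-\frac23q\phi^2\Big)dt-2A(\xi,\xi)
\end{equation}
among decaying functions with $\phi(0)=1$ and $\phi'(0)=0$. This is understood as a formal series in $A$, which by scaling is the expansion in homogeneous terms.

Take $|\xi|=1$, and write $a=A(\xi,\xi)$ and $b=|A\xi|^2$. We compute modulo terms of order three in $A$, so that $q=1+2at+2bt^2$.

Let $w$ be the decaying solution of $w''=qw$ with $w(0)=1$. Since $\int(\phi''-q\phi)w=w'(0)$, the critical value of the first integral in \eqref{ode} is $w'(0)^2/\int w^2$. The function $k=-w'/w$ solves $k^2-k'=q$, whence
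$$k=q^{1/2}+\frac{q'}{4q}+\frac{q''}{8q^{3/2}}-\frac{5q'^2}{32q^{5/2}} .$$
Replace $q$ by $q+z$, differentiate the equation for $w$ in $z$, and integrate against $w$. This gives $\int w^2=\partial_zk(0)$ at $z=0$. Thus
$$-w'(0)=1+\frac a2+\frac b2-\frac58a^2,\qquad 2\int_0^\infty w^2dt=1-a-\frac32b+\frac{25}8a^2,$$
and the first integral contributes $2\big(1+2a+\frac52b-\frac{17}8a^2\big)$.

The second term of \eqref{ode} is already of order two, so we evaluate it at the unperturbed solution $\phi=(1+t)e^{-t}$. As $\int\phi'^2=\frac14$ and $\int\phi^2=\frac54$, it contributes $-\frac12|A|^2$. Altogether,
$$\frac p2=1+a+\frac52b-\frac{17}8a^2-\frac14|A|^2,\qquad \frac2p=1-a+\Big(\frac{25}8a^2-\frac52b+\frac14|A|^2\Big).$$

The first two terms of the symbol are therefore $4\pi^2|\xi|^{-3}$ and $-4\pi^2A(\xi,\xi)|\xi|^{-6}$. A symbol of degree $-3$ with mean value $\bar s$ on $\mathbb S^2$ has kernel $-\frac{\bar s}{2\pi^2}\log|\zeta|+O(1)$, and the radial first term gives $-2\log|\zeta|$. The second term gives a multiple of $A^{ij}\partial_{ij}|\zeta|^3=3A(\zeta,\zeta)/|\zeta|$.

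The mean values of $a^2$ and $b$ on $\mathbb S^2$ are $\frac2{15}|A|^2$ and $\frac13|A|^2$. Hence the term of degree $-5$ has mean value
$$4\pi^2\Big(\frac5{12}-\frac56+\frac14\Big)|A|^2=-\frac{2\pi^2}3|A|^2.$$
The Laplacian multiplies the symbol by $-|\xi|^2$, so the Laplacian of the corresponding kernel is $-\frac13|A|^2\log|\zeta|+O(1)$. It also equals $2\tr\Theta\,\log|\zeta|+O(1)$, and the lemma follows.
\end{proof}

Next we turn the approximate problems into integral equations on $N$. Their weak solutions are smooth by elliptic regularity, because $e^{3u}\in L^q(N)$ for all $q<\infty$ when $u\in\mathcal H$.

\begin{lemma}\label{reduce}
Let $g_k\to g$ in $C^\infty(M)$, with $g_k=g$ on a fixed neighborhood of $N$. Let $\theta_k\to1$, let $K\in C^\infty(N)$ be positive, and suppose that $u_k\in\mathcal H$ satisfies
\begin{equation}\label{approx}
E_{g_k}(u_k,\psi)+2\theta_kL_{g_k}(\psi)=2\int_NKe^{3u_k}\psi\,d\sigma\qquad\text{for all }\psi\in\mathcal H.
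\end{equation}
Put $v_k=u_k|_N+\frac13\log\frac K2$. Then there are constants $c_k$ and functions $f_k$, bounded in $C^\infty(N)$, such that
\begin{equation}\label{int}
v_k(x)=c_k+f_k(x)+\int_NG(x,y)\,d\mu_k(y),\qquad d\mu_k=\frac{e^{3v_k}}{2\pi^2}\,d\sigma .
\end{equation}
Moreover, $\mu_k(N)=\theta_k\kappa_{g_k}/(4\pi^2)$.
\end{lemma}

\begin{proof}
The right side of \eqref{approx} is $8\pi^2\int\psi\,d\mu_k$, and $\psi=1$ gives the total mass. Let $U_k$ solve \eqref{lin}, for the metric $g$, with $f=e^{3v_k}/(2\pi^2)$. By duality $U_k$ is bounded in $L^2(M)$, and so it is bounded in $C^\infty$ on compact subsets of the interior. We have
$$E_{g_k}(u_k-U_k,\psi)=(E_g-E_{g_k})(U_k,\psi)-2\theta_kL_{g_k}(\psi)+\frac{8\pi^2\mu_k(N)}{|N|}\int_N\psi\,d\sigma .$$
The data on the right are bounded in $C^\infty$. Since $\ker E_g=\mathbb R$ and $g_k\to g$, the functions $u_k-U_k$ are bounded in $C^\infty(M)$ modulo constants.
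\end{proof}

\section{Blow-up analysis}

The goal of this section is the following expansion of the total mass.

\begin{proposition}\label{prop}
Let $v_k\in C^\infty(N)$ satisfy \eqref{int}, with $\|f_k\|_{C^2}\le C$, $\mu_k(N)\le C$ and $\max v_k\to\infty$. Along a subsequence there are distinct points $p_1,\dots,p_m\in N$, with $m\geq1$, points $x_{k,j}\to p_j$, and radii $r_{k,j}\to0$ with bounded ratios $r_{k,i}/r_{k,j}$, such that
\begin{equation}\label{mass}
\mu_k(N)=m+\frac13\sum_{j=1}^m|A(x_{k,j})|^2\,r_{k,j}^2\log\frac1{r_{k,j}}+O(r_{k,1}^2).
\end{equation}
\end{proposition}

We pass to subsequences freely. Let $d$ be the minimum of $1$ and the geodesic distance of $N$, and let $B_s(z)$ denote its balls. By Lemma \ref{green},
$$|G+2\log d|\le C,\qquad|\nabla_xG|\le Cd^{-1},\qquad|\nabla_x^2G|\le Cd^{-2}.$$
Let $\tau$ be a positive measure of mass at most $\gamma$, and let $0<q\gamma<\frac12$. As in \cite{BM}, Jensen's inequality gives
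\begin{equation}\label{jensen}
\int_{B_{2s}(z)}\exp\Big(6q\int\log^+\frac s{d(x,y)}\,d\tau(y)\Big)d\sigma(x)\le C(q,\gamma)\,s^3,\qquad0<s\le1 .
\end{equation}
Let $\mu_k\rightharpoonup\mu$, and consider the finite set $\mathcal S=\{p:\mu(\{p\})\ge\frac12\}$.

\begin{lemma}\label{conc}
The set $\mathcal S$ is nonempty, $c_k\to-\infty$, and $v_k-c_k$ is bounded on compact subsets of $N\setminus\mathcal S$.
\end{lemma}

\begin{proof}
Since $G$ is bounded below, $v_k-c_k\ge-C$. The bound on the mass then gives $c_k\le C$.

A point outside $\mathcal S$ has a neighborhood whose $\mu_k$-measure is at most some $\gamma<\frac12$ for large $k$. By \eqref{jensen}, $e^{3v_k}$ is bounded in $L^q$ on a smaller neighborhood, for some $q>1$. By \eqref{int} and H\"older's inequality, $v_k-c_k$ is bounded near that point. Since $\max v_k\to\infty$, there must be a point $p\in\mathcal S$.

The potentials $\int G(\cdot,y)d\mu_k(y)$ are bounded in $W^{1,1}(N)$. They converge almost everywhere to the potential of $\mu$, which is at least $-\log d(\cdot,p)-C$. Fatou's lemma gives $\int_Ne^{3(v_k-c_k)}d\sigma\to\infty$, and so $c_k\to-\infty$.
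\end{proof}

Fix $p\in\mathcal S$ and a small $\rho>0$ such that $B_{4\rho}(p)\cap\mathcal S=\{p\}$. Let $x_k$ be a maximum point of $v_k$ on $\overline{B_{2\rho}(p)}$. By Lemma \ref{conc}, $x_k\to p$ and $v_k(x_k)\to\infty$. We use normal coordinates of $N$ centered at $x_k$, and put
$$D=B_\rho(x_k),\qquad \beta_k=\mu_k(D),\qquad r=r_k=2e^{-v_k(x_k)}.$$
Let $Z(x,y)$ be the sum of the second and third terms on the right of \eqref{expG}. On $\overline D$ we have
\begin{equation}\label{loc}
v_k(x)=c_k+F_k(x)+\int_D\big(-2\log d(x,y)+Z(x,y)\big)d\mu_k(y),
\end{equation}
where $F_k$ is bounded in $C^{1,1}$. For the contribution of $N\setminus D$ to $F_k$, we have used that $\mu_k$ has bounded density near $\partial D$ and that $d^{-2}$ is integrable.

Our main tool is a Pohozaev identity for the field $X=x^i\partial_i$.

\begin{lemma}\label{poho}
We have
\begin{equation}\label{P}
\begin{split}
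\beta_k(\beta_k-1)={}&\int_DXF_k\,d\mu_k+\iint_{D\times D}X_xZ(x,y)\,d\mu_k\,d\mu_k\\
&+O\Big(\int_D|x|^2d\mu_k+e^{3c_k}\Big).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{crude}
\beta_k-1=O\Big(\int_D|x|\,d\mu_k+e^{3c_k}\Big)=o(1).
\end{equation}
\end{lemma}

\begin{proof}
The divergence theorem and Lemma \ref{conc} give
$$\int_D(\dv X+3Xv_k)\,d\mu_k=O(e^{3c_k}).$$
We have $\nabla X=\mathrm{Id}+O(|x|^2)$. Hence $\dv X=3+O(|x|^2)$, and the first variation formula for length gives
$$(X_x+X_y)\log d(x,y)=1+O(|x|^2+|y|^2).$$
Insert \eqref{loc} and symmetrize the logarithmic term in $x$ and $y$ to obtain \eqref{P}. Finally, $\nabla F_k$ and $\nabla_xZ$ are bounded, $\liminf\beta_k\ge\frac12$, and $\mu_k|_D$ concentrates at $p$. This proves \eqref{crude}.
\end{proof}

\subsection{The limit profile}

On $D_k=\{\xi\in\mathbb R^3:|\xi|<\rho/r\}$ define
$$V_k(\xi)=v_k(r\xi)+\log r,\qquad V(\xi)=\log\frac2{1+|\xi|^2}.$$
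Then $V_k\le V_k(0)=\log2$ and $\nabla V_k(0)=0$. We note that
\begin{equation}\label{moments}
\frac1{2\pi^2}\int_{\mathbb R^3}e^{3V}d\xi=1,\qquad\frac1{2\pi^2}\int_{\mathbb R^3}\xi_i\xi_j\,e^{3V}d\xi=\delta_{ij}.
\end{equation}
We shall use the following classification theorem \cite{Xu,Hy}. The $C^1$ solutions of
\begin{equation}\label{normal}
W(\xi)=W(0)+\frac1{\pi^2}\int_{\mathbb R^3}\log\frac{|\eta|}{|\xi-\eta|}\,e^{3W(\eta)}d\eta,\qquad e^{3W}\in L^1(\mathbb R^3),
\end{equation}
are exactly the functions $V(\lambda(\xi-\xi_0))+\log\lambda$ with $\lambda>0$ and $\xi_0\in\mathbb R^3$.

\begin{lemma}\label{profile}
$V_k\to V$ locally uniformly in $\mathbb R^3$.
\end{lemma}

\begin{proof}
In normal coordinates, $d\sigma=(1+O(|y|^2))dy$ and
$$\partial_x\log d(x,y)=\frac{x-y}{|x-y|^2}+O\Big(\frac{|x|^2+|y|^2}{|x-y|}\Big).$$
Differentiate \eqref{loc} and use $|x|^2\le2|y|^2+2|x-y|^2$. For $\xi\in D_k$ we get
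\begin{equation}\label{grad}
\nabla V_k(\xi)=-\frac1{\pi^2}\int_{D_k}\frac{\xi-\eta}{|\xi-\eta|^2}e^{3V_k}d\eta+O\Big(r+\int_{D_k}\frac{r^2|\eta|^2}{|\xi-\eta|}e^{3V_k}d\eta\Big).
\end{equation}
The functions $e^{3V_k}$ are bounded in $L^1\cap L^\infty$, and $r|\eta|\le\rho$. Hence the $V_k$ are uniformly Lipschitz and converge locally uniformly to a function $W$.

For bounded $\xi$ and large $\ell$, the region $|\eta|>\ell$ contributes $O(1/\ell)$ to both integrals in \eqref{grad}. We may therefore pass to the limit, and integration in $\xi$ shows that $W$ solves \eqref{normal}. Since $W\le W(0)=\log2$, we conclude that $W=V$.
\end{proof}

\subsection{Neck analysis}

\begin{lemma}\label{neck}
We have $|V_k-V|\le C$ on $D_k$. Moreover, $\beta_k=1+O(r)$ and $c_k=\log r+O(1)$.
\end{lemma}

\begin{proof}
Write $B_s=B_s(x_k)$. By \eqref{crude}, \eqref{moments} and Lemma \ref{profile}, there is $\ell\geq1$ such that $\mu_k(B_{\ell r})\ge\frac{11}{12}$ and $\mu_k(D\setminus B_{\ell r})\le\frac18$ for large $k$. By \eqref{loc},
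\begin{equation}\label{diff}
v_k(x)-v_k(0)=2\int_D\log\frac{|y|}{|x-y|}\,d\mu_k(y)+O(1),\qquad x\in\overline D .
\end{equation}

Let $x\in\Omega_s=D\cap(B_{2s}\setminus B_s)$ with $s\ge2\ell r$. For $y\in B_{\ell r}$ the integrand is at most $\log(2\ell r/s)\le0$. For all other $y$ it is at most $C+\log^+(s/d(x,y))$. Hence
$$e^{3v_k(x)}\le Cr^{-3}\Big(\frac rs\Big)^{11/2}\exp\Big(6\int_{D\setminus B_{\ell r}}\log^+\frac s{d(x,y)}\,d\mu_k(y)\Big).$$
Now \eqref{jensen} with $q=2$ gives
$$\Big(s^3\int_{\Omega_s}e^{6v_k}d\sigma\Big)^{1/2}\le C\Big(\frac rs\Big)^{5/2}.$$
This estimate also holds for $r\le s\le2\ell r$, because $e^{3v_k}\le8r^{-3}$ on $D$.

Apply the Cauchy--Schwarz inequality on dyadic annuli, and the pointwise bound on $B_r$. For $r\le|x|\le\rho$ we obtain
$$\int_D\Big(\frac{|y|}r+\Big|\log\frac{|y|}r\Big|+\Big|\log\frac{|x-y|}{|x|}\Big|\Big)d\mu_k(y)\le C.$$
Thus \eqref{diff} becomes
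\begin{equation}\label{log}
v_k(x)=-\log r-2\beta_k\log\frac{|x|}r+O(1),\qquad r\le|x|\le\rho .
\end{equation}
Taking $|x|=\rho$ gives $c_k=(2\beta_k-1)\log r+O(1)$, so $e^{3c_k}=O(r)$. Then \eqref{crude} gives $\beta_k=1+O(r)$. We may therefore replace $\beta_k$ by $1$ in \eqref{log} and in the formula for $c_k$, which proves the lemma.
\end{proof}

We now improve this to the optimal rate.

\begin{lemma}\label{rate}
$|V_k(\xi)-V(\xi)|\le Cr|\xi|$ on $D_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{neck}, the error in \eqref{grad} is $O(r)$. Subtracting the corresponding identity for $V$, we find
\begin{equation}\label{graddiff}
\nabla(V_k-V)(\xi)=-\frac1{\pi^2}\int_{D_k}\frac{\xi-\eta}{|\xi-\eta|^2}\big(e^{3V_k}-e^{3V}\big)d\eta+O(r)
\end{equation}
uniformly on $D_k$. Let $\Lambda_k=\sup_{D_k}|\nabla(V_k-V)|$. Since $V_k(0)=V(0)$, it suffices to show that $\Lambda_k=O(r)$.

Suppose that $\Lambda_k/r\to\infty$. The functions $\psi_k=(V_k-V)/\Lambda_k$ are $1$-Lipschitz and vanish at $0$, so they converge locally uniformly to a function $\psi$. By Lemma \ref{neck},
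$$\varrho_k:=\Lambda_k^{-1}\big(e^{3V_k}-e^{3V}\big)1_{D_k}=O\big((1+|\eta|)^{-5}\big).$$
Hence $\varrho_k\to3e^{3V}\psi$ in $L^1\cap L^2$. Since $|\xi|^{-1}\in L^2+L^\infty$, it follows from \eqref{graddiff} that $\sup_{D_k}|\nabla\psi_k-\nabla\psi|\to0$ and
\begin{equation}\label{linear}
\psi(\xi)=\text{const}-\frac3{\pi^2}\int_{\mathbb R^3}\log|\xi-\eta|\,e^{3V}\psi\,d\eta .
\end{equation}
In particular $\psi\not\equiv0$, $\psi(0)=0$ and $\nabla\psi(0)=0$. Moreover, $\beta_k=1+O(r)$ gives $\int\varrho_k=O(r/\Lambda_k)$. So $\int e^{3V}\psi=0$, and $\psi$ is bounded by \eqref{linear}.

By stereographic projection, $\psi$ becomes a function of mean zero on $\mathbb S^3$ satisfying
$$\psi(\omega)=\text{const}-\frac3{\pi^2}\int_{\mathbb S^3}\log|\omega-\omega'|\,\psi(\omega')\,d\omega' .$$
The kernel $-\frac1{2\pi^2}\log|\omega-\omega'|$ acts on spherical harmonics of degree $l\ge1$ as multiplication by $1/(l(l+1)(l+2))$. Hence $\psi$ has degree one, that is,
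$$\psi(\xi)=\frac{a_0(1-|\xi|^2)+a\cdot\xi}{1+|\xi|^2}.$$
The conditions at $\xi=0$ force $\psi\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By Lemmas \ref{neck} and \ref{rate}, in the variable $\xi=x/r$ we have
\begin{equation}\label{density}
d\mu_k=\Big(\frac{e^{3V(\xi)}}{2\pi^2}+O\big(r(1+|\xi|)^{-5}\big)\Big)d\xi\qquad\text{on }D_k,
\end{equation}
and this density is $O((1+|\xi|)^{-6})$. Since $V$ is radial,
$$\int_Dx\,d\mu_k=O(r^2),\qquad\int_D|x|^2d\mu_k=O(r^2).$$
Also $e^{3c_k}=O(r^3)$ and $XF_k=x\cdot\nabla F_k(0)+O(|x|^2)$. Thus every term on the right of \eqref{P} is $O(r^2)$, except possibly the double integral.

Freeze the coefficients of $Z$ at $x_k$ by setting
$$Z_0(\zeta)=c_1\frac{A(\zeta,\zeta)}{|\zeta|}+\Theta(\zeta,\zeta)\log|\zeta|,\qquad A=A_{x_k},\quad\Theta=\Theta_{x_k}.$$
Then $\partial_xZ(x,y)=\nabla Z_0(x-y)+O(|x|+|y|)$. Since $\nabla Z_0$ is odd, symmetrization in $x$ and $y$ gives
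\begin{align*}
\iint X_xZ\,d\mu_kd\mu_k&=\frac12\iint(x-y)\cdot\nabla Z_0(x-y)\,d\mu_kd\mu_k+O(r^2)\\
&=\frac{c_1}2I_1+I_2+O(r^2),
\end{align*}
where
\begin{align*}
I_1&=\iint\frac{A(x-y,x-y)}{|x-y|}\,d\mu_kd\mu_k,\\
I_2&=\iint\Theta(x-y,x-y)\log|x-y|\,d\mu_kd\mu_k .
\end{align*}

Because $\tr A=0$, the integral $I_1$ vanishes if $\mu_k$ is replaced by a radial measure. Its integrand is $O(r|\xi|+r|\eta|)$, and $(1+|\xi|)^{-4}$ is integrable on $\mathbb R^3$. Hence \eqref{density} gives $I_1=O(r^2)$.

In $I_2$ write $\log|x-y|=\log r+\log|\xi-\eta|$. The second summand contributes $O(r^2)$. For the first, \eqref{density} and \eqref{moments} give
$$\iint\Theta(x-y,x-y)\,d\mu_kd\mu_k=r^2\big(2\tr\Theta+O(r|\log r|)\big).$$
Therefore $I_2=2\tr\Theta\,r^2\log r+O(r^2)$. By Lemma \ref{green} and $\beta_k=1+O(r)$, identity \eqref{P} now reads
$$\beta_k=1+\frac13|A(x_k)|^2r^2\log\frac1r+O(r^2).$$

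This holds at each point of $\mathcal S=\{p_1,\dots,p_m\}$. By Lemma \ref{neck}, all the radii are comparable to $e^{c_k}$. By Lemma \ref{conc}, the mass outside the $m$ balls is $O(e^{3c_k})$. Summing over $\mathcal S$ gives \eqref{mass}.
\end{proof}

\section{Existence of solutions and of extremal functions}

Proposition \ref{prop} excludes blow-up at or below a resonant value.

\begin{lemma}\label{compact}
Let $g$ satisfy the assumptions in the first part of Theorem \ref{thm1}. Let $u_k$ be as in Lemma \ref{reduce}, with $\theta_k\kappa_{g_k}\le4\pi^2m$. Then a subsequence of $u_k$ converges in $C^\infty(M)$ to a solution of \eqref{main}.
\end{lemma}

\begin{proof}
We have $\mu_k(N)\le m$ and $\mu_k(N)\to m$. Suppose that $\max v_k\to\infty$ along a subsequence. Then Proposition \ref{prop} gives exactly $m$ distinct points $p_j$, and at least one of them is not umbilic. Since the radii are comparable, \eqref{mass} gives $\mu_k(N)>m$ for large $k$, a contradiction.

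Thus $v_k\le C$. By \eqref{int}, $v_k-c_k$ is bounded in $C^1(N)$, and $\mu_k(N)\to m$ shows that $c_k$ is bounded. Elliptic estimates for \eqref{approx} then bound $u_k$ in $C^\infty(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Compactness is Lemma \ref{compact} with $g_k=g$, $\theta_k=1$ and $K=2$.

For existence, we lower the total curvature by an interior perturbation. In an interior ball choose a function $\vartheta$ without critical points. Choose also a nonzero, compactly supported, trace-free symmetric tensor $h_0$ with $h_0(\nabla\vartheta,\cdot)=0$. Let $h=h_0\cos(\lambda\vartheta)$. The first variations of the curvatures in the direction $h$ satisfy
$$\dot R=O(\lambda),\qquad\dot{\Ric}=\tfrac12\lambda^2|\nabla\vartheta|^2h+O(\lambda),$$
and their second variations are $O(\lambda^2)$. By \eqref{L}, for a fixed large $\lambda$,
$$\frac{d^2}{ds^2}\Big|_{s=0}\kappa_{g+sh}=-\frac{\lambda^4}8\int_M|\nabla\vartheta|^4|h|^2dv+O(\lambda^3)<0 .$$
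Hence there are $s_k\to0$ such that $g_k=g+s_kh$ satisfies $4\pi^2(m-1)<\kappa_{g_k}<4\pi^2m$.

For large $k$ we still have $\ker E_{g_k}=\mathbb R$. Theorem A gives a metric conformal to $g_k$ with $Q=0$, $H=0$ and constant $T$. This constant is positive, so after scaling it equals $2$. We thus have solutions of \eqref{approx} with $\theta_k=1$ and $K=2$, and Lemma \ref{compact} gives a solution for $g$. Together with Theorem A, this also proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In this proof $\Delta$, $\nabla$, $A$ and $H$ are the Euclidean quantities of the domain $\Omega$. Take $g=e^{2v}|dx|^2$ with $\partial_\nu v=-H/3$, so that the boundary is minimal for $g$. With respect to $dx$, the interior integrand of $E_g(u,u)$ is
$$(\Delta u)^2+\dv\big(4\langle\nabla v,\nabla u\rangle\nabla u-2|\nabla u|^2\nabla v\big).$$
For $u\in\mathcal H$, the divergence theorem and Reilly's formula give
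\begin{align*}
E_g(u,u)&=\int_\Omega(\Delta u)^2dx+\int_{\partial\Omega}\Big(\frac43H|\nabla u|^2-2A(\nabla u,\nabla u)\Big)d\sigma\\
&=\int_\Omega|\nabla^2u|^2dx+\int_{\partial\Omega}\Big(\frac43H|\nabla u|^2-A(\nabla u,\nabla u)\Big)d\sigma .
\end{align*}
The last integrand is nonnegative by convexity. So an element of $\ker E_g$ is affine, and it is constant because $\partial_\nu u=0$. Theorem \ref{thm1} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use the subcritical trace Adams inequality of \cite{N1}. If $E_g\ge0$, $\ker E_g=\mathbb R$ and $\alpha<12\pi^2$, then $\int_Ne^{\alpha u^2}d\sigma\le C_\alpha$ for all $u\in\mathcal H$ with $\int_Nu\,d\sigma=0$ and $E_g(u,u)\le1$. By Young's inequality,
$$\log\int_NKe^{3u}d\sigma\le\frac9{4\alpha}E_g(u,u)+C_\alpha\qquad\text{whenever }\int_Nu\,d\sigma=0 .$$
For $0<\theta<1$, the functional $J_\theta(u)=(1-\theta)E_g(u,u)+\theta J(u)$ is therefore coercive on $\mathcal H/\mathbb R$. It is weakly lower semicontinuous, so it has a minimizer.

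Let $\theta_k\uparrow1$, and normalize the minimizers $u_k$ by $\int_NKe^{3u_k}d\sigma=4\pi^2\theta_k$. They solve \eqref{approx} with $g_k=g$. By Lemma \ref{compact}, a subsequence converges smoothly to a solution $u$ of \eqref{main}. For every $\psi\in\mathcal H$,
$$J(u)=\lim_kJ_{\theta_k}(u_k)\le\lim_kJ_{\theta_k}(\psi)=J(\psi).\qedhere$$
\end{proof}

\section{A conformal class without solutions}

In this section we prove Theorem \ref{thm3}. Write the hemisphere as
$$M=\{(y\cos t,\sin t):y\in\mathbb S^3,\ 0\le t\le\pi/2\}\subset\mathbb R^5,\qquad g_0=dt^2+\cos^2t\,g_{\mathbb S^3}.$$
Let $E_0$ and $L_0$ be the forms of $g_0$. Then $E_0(u,u)=\int_M((\Delta u)^2+2|\nabla u|^2)$ and $L_0(\psi)=3\int_M\psi$. For $y\in N=\mathbb S^3$, the function $G_y(x)=-2\log|x-y|$ solves $(\Delta^2-2\Delta)G_y+6=16\pi^2\delta_y$ on $\mathbb S^4$ and is even in $t$. Hence, for smooth $\psi\in\mathcal H$,
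\begin{equation}\label{G0}
E_0(G_y,\psi)+2L_0(\psi)=8\pi^2\psi(y).
\end{equation}

From now on, let $X=\nabla x_1$ and $\omega=-x_1$. The field $X$ is conformal, is tangent to $N$, and vanishes at two poles $p_\pm\in N$. Its divergence is $4\omega$ on $M$ and $3\omega$ on $N$. If $v\in\mathcal H$ is smooth, then $Xv+\omega\in\mathcal H$ and
\begin{equation}\label{inv}
E_0(v,Xv+\omega)+2L_0(Xv+\omega)=0,\qquad\int_Ne^{3v}(Xv+\omega)\,d\sigma=0 .
\end{equation}
The second identity is the divergence theorem. For the first, $E_0(v,Xv)=0$ by conformal invariance, $E_0(v,\omega)=24\int_Mv\omega=-2L_0(Xv)$, and $L_0(\omega)=0$.

\medskip
\textbf{Step 1}. A monotone potential.

Choose stereographic coordinates $\xi$ on $N$ in which $X=\xi\cdot\nabla$. Let $\varphi_1d\sigma$ and $\varphi_2d\sigma$ be smooth radial probability measures, supported in $\{1<|\xi|<2\}$ and $\{3<|\xi|<4\}$ respectively. Put
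$$f=\varphi_1-\varphi_2,\qquad w(x)=\frac1{2\pi^2}\int_N\log|x-y|\,f(y)\,d\sigma(y),\quad x\in M.$$
By \eqref{G0}, $E_0(w,\psi)=-2\int_Nf\psi\,d\sigma$, so $w\in\mathcal H$ is smooth.

Since $\int_Nf\,d\sigma=0$, replacing the chordal distance by $|\xi-\eta|$ changes $w|_N$ only by a constant. The mean value of $\xi\cdot\nabla_\xi\log|\xi-\eta|$ over $|\eta|=s$ is $\Phi(|\xi|/s)$, where
$$\Phi(\tau)=\frac12+\frac{\tau^2-1}{4\tau}\log\frac{\tau+1}{|\tau-1|}.$$
We have $\Phi(\tau)=\sum_{j\ge1}\tau^{2j}/(4j^2-1)$ for $\tau\le1$, and $\Phi(1/\tau)=1-\Phi(\tau)$. Thus $\Phi$ is strictly increasing, and
\begin{equation}\label{mono}
Xw\ge C^{-1}\min(|\xi|^2,|\xi|^{-2})\qquad\text{on }N .
\end{equation}
As $w|_N$ is radial, the poles are nondegenerate critical points of $w|_N$ and nondegenerate minima of $Xw|_N$.

\medskip
\textbf{Step 2}. The metrics.

Let $\Xi$ be a smooth field of trace-free symmetric endomorphisms of $T\mathbb S^3$ that vanishes near $p_\pm$ and has $|\Xi|=1$ on $\{1\le|\xi|\le4\}$. Let $\chi\in C_c^\infty([0,1))$ equal $1$ near $0$. For small $\delta>0$ and $|s|\le1$, define
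\begin{gather*}
g=dt^2+\cos^2t\;g_{\mathbb S^3}(e^{\phi\,\Xi}\,\cdot,\cdot),\\
\phi(t,y)=-2\delta t\chi(t)+\delta^{-1}t^2\chi(t/\delta^{10})\,(f+s\varphi_1)(y).
\end{gather*}
This metric has the same volume form, unit normal and boundary metric as $g_0$. Below, $o(1)$ refers to $\delta\to0$. We have
\begin{equation}\label{phi}
|\phi|\le C\delta t,\qquad|\partial_t\phi|\le C\delta,\qquad\|\partial_t^2\phi\|_{L^8}=o(1).
\end{equation}
These bounds persist under differentiation in $y$ and under $t\partial_t$.

It follows that $g\to g_0$ in $C^1$, that $\Ric_g\to\Ric_{g_0}$ in $L^8$, and that
$$|(\Delta_g-\Delta_{g_0})u|\le C\delta t\,(|\nabla^2u|+|\nabla u|).$$
Since $\tr\Xi=0$, the derivative $\partial_t^2\phi$ does not appear in the scalar curvature, and $R_g=12+O(\delta)>0$. On $N$ we find
$$A=\delta\,\Xi,\qquad H=0,\qquad R_{i\nu j\nu}=(g_{\mathbb S^3})_{ij}-\delta^{-1}(f+s\varphi_1)\,\Xi_{ij}+O(\delta^2).$$
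So the boundary term in \eqref{L} is $\int_N(f+s\varphi_1+O(\delta^3))\psi\,d\sigma$, and $\kappa_g=4\pi^2+s+o(1)$ uniformly in $s$. By continuity we can fix $s=s(\delta)\to0$ such that $\kappa_g=4\pi^2$.

Set
$$E'=E_g-E_0,\qquad L'(\psi)=L_g(\psi)-L_0(\psi)-\int_Nf\psi\,d\sigma,$$
and introduce the norm
$$\|u\|_*=\|t^{1/2}\nabla^2u\|_{L^2(M)}+\|u\|_{W^{2,7/4}(M)} .$$
It controls the norms of $W^{1,3}(M)$ and $W^{1,2}(N)$, and is controlled by that of $W^{2,2}(M)$. Also $\|G_y\|_*\le C$, because $t\le C|x-y|$. The estimates above, \eqref{L} and H\"older's inequality give
\begin{equation}\label{err1}
|E'(u,\psi)|\le o(1)\|u\|_*\|\psi\|_*,\qquad|L'(\psi)|\le o(1)\|\psi\|_* .
\end{equation}
Since $E_0$ is coercive on $\mathcal H/\mathbb R$, we get $E_g\ge0$ and $\ker E_g=\mathbb R$ for small $\delta$.

For smooth $u\in\mathcal H$ we also have
\begin{equation}\label{err2}
|E'(u,Xu)|\le o(1)\|u\|_*^2,\qquad|L'(Xu)|\le o(1)\|u\|_* .
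\end{equation}
To see this, let $\Psi_\tau$ be the flow of $X$. Then $2E'(u,Xu)$ and $L'(Xu)$ are the derivatives at $\tau=0$ of $E'(u\circ\Psi_\tau,u\circ\Psi_\tau)$ and $L'(u\circ\Psi_\tau)$. A change of variables moves the derivative onto the coefficients of $E'$ and $L'$. On their support, $X$ is a smooth combination of $t\partial_t$ and derivatives in $y$. The differentiated coefficients therefore satisfy the same bounds as the original ones, which proves \eqref{err2}.

\medskip
\textbf{Step 3}. Solutions must concentrate at the poles.

Suppose that, along a sequence $\delta\to0$, equation \eqref{main} has a solution $u$ with constant $K$. Since $\kappa_g=4\pi^2$, we may assume that $K=2$. Then $d\mu=e^{3u}d\sigma/(2\pi^2)$ is a probability measure. Write
$$u=c+w+u_\mu+z,\qquad u_\mu=\int_NG_y\,d\mu(y),$$
where the constant $c$ is chosen so that $\int_Mz=0$. The function $v=u-c-w$ satisfies
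\begin{equation}\label{veq}
E_0(v,\psi)+2L_0(\psi)+E'(u-c,\psi)+2L'(\psi)=8\pi^2\int_N\psi\,d\mu .
\end{equation}
By \eqref{G0}, this means that
$$E_0(z,\psi)=-E'(w+u_\mu+z,\psi)-2L'(\psi).$$
Take $\psi=z$ and use \eqref{err1} together with $\|u_\mu\|_*\le C$. We obtain $z\to0$ in $W^{2,2}(M)$ and $\|u-c\|_*\le C$.

On fixed neighborhoods of $p_\pm$ we have $g=g_0$ and $f=0$. There $z$ solves the homogeneous boundary problem of $E_0$. Hence $z\to0$ in $C^\infty$ near $p_\pm$.

Now insert $\psi=Xv+\omega=(Xu+\omega)-Xw$ into \eqref{veq}. By \eqref{inv}, \eqref{err1} and \eqref{err2}, the left side is $o(1)$ and the right side is $-8\pi^2\int_NXw\,d\mu$. In view of \eqref{mono}, the $\mu$-measure of every compact subset of $N\setminus\{p_\pm\}$ tends to zero.

\medskip
\textbf{Step 4}. The contradiction.

Every conformal vector field $Y$ on $\mathbb S^3$ satisfies
$$(Y_x+Y_y)\log|x-y|=\tfrac16\big(\dv Y(x)+\dv Y(y)\big).$$
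Hence $3\int Yu_\mu\,d\mu=-\int\dv Y\,d\mu$. Since $\int(\dv Y+3Yu)\,d\mu=0$, we arrive at the Kazdan--Warner identity
\begin{equation}\label{KW}
\int_NY(w+z)\,d\mu=0 .
\end{equation}

Let $\mathcal U\subset N$ be the union of two fixed caps centered at $p_\pm$. We take them so small that, on their closures, $Xw$ has positive definite Hessian and $z\to0$ smoothly. By nondegeneracy, $(w+z)|_N$ has critical points $p_\pm^\delta\to p_\pm$. Choose M\"obius transformations that tend to the identity and send $p_\pm$ to $p_\pm^\delta$, and let $Y$ be the image of $X$ under them.

On $\mathcal U$, the function $Y(w+z)$ converges to $Xw$ in $C^2$. It is therefore convex on each cap for small $\delta$. It vanishes together with its gradient at $p_\pm^\delta$, so $Y(w+z)\ge0$ on $\mathcal U$.

On $N\setminus\mathcal U$, the functions $e^{3u_\mu}$ are bounded in $L^4$, by Step 3 and \eqref{jensen}. The functions $e^{3z}$ are bounded in $L^4(N)$, by the exponential integrability of traces of $W^{2,2}(M)$. So $e^{3(u-c)}$ is bounded in $L^2(N\setminus\mathcal U)$. Its integral over this set is also bounded away from zero, since $u_\mu\ge-2\log2$ and $z\to0$ in $L^1(N)$.

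Finally, $Yw\ge C^{-1}$ on $N\setminus\mathcal U$ by \eqref{mono}, and $Yz\to0$ in $L^2(N)$. Therefore
$$\int_NY(w+z)\,d\mu\ge\frac{e^{3c}}{2\pi^2}\int_{N\setminus\mathcal U}(Yw+Yz)\,e^{3(u-c)}d\sigma\ge e^{3c}\big(C^{-1}-o(1)\big)>0 .$$
This contradicts \eqref{KW}. Hence there is no solution for small $\delta$, and Theorem \ref{thm3} is proved. \qed

\end{document}
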